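\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\title[Tensor indecomposability of Coxeter groups]{On the tensor indecomposability of irreducible Coxeter groups of arbitrary rank and the Isomorphism Problem of their von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the von Neumann algebra of a non-amenable irreducible Coxeter group $W$ of arbitrary rank is not a tensor product of two non-amenable factors.
For countable $W$, this algebra is prime if and only if the Coxeter graph loses all its edges after some finite set of vertices is deleted together with its neighbours; otherwise it absorbs the hyperfinite factor.
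The main ingredient is a theorem on relative commutants of regular subalgebras, which also contains the direct indecomposability of $W$.
As a consequence, the stable isomorphism problem for the factors of countable Coxeter groups is reduced to the irreducible components, whose number and ranks may be infinite.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we strengthen the direct indecomposability of a non-amenable irreducible Coxeter group $W$ to a property of its von Neumann algebra $L(W)$, with no assumption on the rank (Theorems \ref{thm:key} and \ref{thm:tensor}).

Paris \cite{Par} proved that infinite irreducible Coxeter groups of finite rank are directly indecomposable, and that in the non-affine case so are their subgroups of finite index; see also \cite{CH,Qi}.
Nuida \cite{Nui} removed the finiteness of the rank from the first statement, by determining the centralizers of the normal subgroups generated by involutions.
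Since $L(G_1\times G_2)=L(G_1)\otimes L(G_2)$, a stronger question is whether $L(W)$ is \emph{prime}, that is, not a tensor product of two II$_1$ factors.
Only non-amenable $W$ are of interest here, as the amenable II$_1$ factor $R$ satisfies $R\simeq R\otimes R$.
In finite rank such a $W$ is exact and acylindrically hyperbolic (see \cite[Lemma 7.8]{AMS} for the latter), so a recent theorem of Chifan \cite{Chi} gives primeness, and also unique prime factorization for finite products.
Earlier results on graph products cover right-angled groups of finite rank \cite{BCC} and certain right-angled groups of infinite rank \cite{Oya}.
In general, however, an irreducible Coxeter group of infinite rank is not acylindrically hyperbolic, and $L(W)$ need not be prime.

We determine what remains true.
For a set $J$ of generators, let $J^\perp$ be the set of generators outside $J$ which commute with $J$.
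We show that if $Q$ is a regular subalgebra of $L(W)$, then one of $Q$ and its relative commutant embeds, in the sense of Popa, into $L(W_{J^\perp})$ for \emph{every} finite $J$.
The same holds in crossed products (Theorem \ref{thm:key}).
Applied to a normal subgroup, this recovers the indecomposability theorem of \cite{Nui} for non-amenable $W$ (Corollary \ref{cor:group}).
Applied to a tensor decomposition, it shows that one of the two factors is amenable.
For countable $W$, it follows that $L(W)$ is prime if and only if $J^\perp$ spans no edge of the Coxeter graph for some finite $J$.
Likewise, all group measure space factors of $W$ are prime if and only if $J^\perp$ is empty for some finite $J$ (Theorem \ref{thm:tensor}).
The first criterion is sufficient but not necessary in uncountable rank (Example \ref{ex}), and we do not know an exact one there.

As a consequence, we obtain a counterpart of the reduction of the Isomorphism Problem in \cite{Nui}.
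For any countable Coxeter group $W$, the algebra $L(W)\otimes R$ determines, and is determined by, its center and the algebras $L(W_\omega)\otimes R$ of the non-amenable irreducible components $W_\omega$.
If $L(W)$ is a factor which does not absorb $R$, then it determines the $L(W_\omega)$ themselves up to stable isomorphism (Theorem \ref{thm:iso}).
Results of this type begin with Ozawa and Popa \cite{OP1}.
For other classes of factors, infinite tensor products were treated by Isono \cite{Iso}, and non-prime components by Isono and Marrakchi \cite{IM}.

Our proof attaches to each large finite $J$ a chain of half-spaces, and counts those translates of the chain which separate two elements.
The point is that the estimates hold in the whole of $W$, although there are infinitely many generators, the labels are unbounded and the chain may have an infinite stabilizer.
The construction is modelled on strongly separated hyperplanes \cite{CaS} and on the counting in \cite{CFI}.
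The analytic part uses the spectral gap argument of Popa, in the form given by Chifan and Sinclair \cite{ChS}.
Its combination with row and column bounded families and with a multiplicity bound appears, for acylindrically hyperbolic groups, in \cite{Chi}.
For relatively amenable subalgebras we combine a theorem of Popa and Vaes \cite{PV} with the idea of proper proximality \cite{BIP}.
The passage to the limit over $J$ is similar to an argument of Ioana and Spaas \cite{IS}.

{\bf Contents.}\
Section \ref{sec:pre} recalls the facts we use and proves the results on half-spaces.
The main results are stated in Section \ref{sec:main}, where tensor indecomposability (Section \ref{sec:tensor}) and the reduction of the Isomorphism Problem (Section \ref{sec:iso}) are deduced from Theorem \ref{thm:key}.
That theorem is proved in Section \ref{sec:comm}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notes on von Neumann algebras}
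Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
It acts on $L^2(M)$ from the left, and $\rho(y)$ denotes right multiplication by $y$.
For a subalgebra $N$, we write $E_N$ for the trace-preserving conditional expectation and put $\langle M,e_N\rangle=\rho(N)'$.
We call $N$ \emph{regular} if the unitaries normalizing it generate $M$.
The symbol $\otimes$ denotes the von Neumann tensor product, and ``separable'' refers to the predual.
Two II$_1$ factors are \emph{stably isomorphic} if one is isomorphic to an amplification of the other.
A separable II$_1$ factor $M$ is \emph{McDuff} if $M\simeq M\otimes R$.
This holds whenever $M$ has two bounded central sequences which do not asymptotically commute \cite{McD}.

For subalgebras $P,N\subset M$, we write $P\prec N$ if the following equivalent conditions hold \cite{Po1}:
\begin{itemize}
\item There are a projection $f\in\mathbb{M}_k(N)$, a normal unital homomorphism $\pi:P\to f\mathbb{M}_k(N)f$ and a nonzero partial isometry $v\in\mathbb{M}_{k,1}(M)$ with $vx=\pi(x)v$ for $x\in P$.
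\item The bimodule $L^2(M)\otimes_NL^2(M)$ has a nonzero $P$-central vector $\xi$.
\item No net of unitaries $p_k\in P$ satisfies $\|E_N(ap_kb)\|_2\to0$ for all $a,b\in M$.
\end{itemize}
For a projection $e\in P'\cap M$, the relation $Pe\prec N$ means that we can take $v=ve$, or equivalently $e\xi\ne0$.

We write $P\lessdot N$ if $P$ is \emph{amenable relative to} $N$ \cite{OP2}, that is, if $E_P$ extends to a conditional expectation $\langle M,e_N\rangle\to P$.
Equivalently, $L^2(M)\otimes_NL^2(M)$ has a net of almost $P$-central vectors $\xi_i$ with $\ip{x\xi_i}{\xi_i}\to\tau(x)$ for $x\in M$.
The relation $Pe\lessdot N$ is defined similarly, using $e\langle M,e_N\rangle e$.
We use the following facts, none of which needs separability.
\begin{itemize}
\item[(F1)] If $P\prec N$, then $N'\cap M\prec P'\cap M$ \cite[Lemma 3.5]{Vae}.
\item[(F2)] If $P\prec N$, then $Pe\lessdot N$ for a nonzero projection $e$ commuting with the normalizer of $P$ \cite[Lemmas 2.4 and 2.6]{DHI}. Thus $e=1$ if $P$ is regular in a factor.
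\item[(F3)] The relation $\lessdot$ is transitive. If $Pe\lessdot N_1$ and $Pe\lessdot N_2$, where $N_1$ is regular and $E_{N_1}E_{N_2}=E_{N_1\cap N_2}$, then $Pe\lessdot N_1\cap N_2$ \cite[Propositions 2.4 and 2.7]{PV}.
\end{itemize}
A subalgebra $A\subset M$ has \emph{spectral gap} if it is generated by a finite set $F$ of unitaries such that, for some $\kappa>0$,
\[
\|x-E_{A'\cap M}(x)\|_2^2\le\kappa\sum_{a\in F}\|ax-xa\|_2^2\quad(x\in M).
\]
This property passes to finite tensor products of inclusions.

Let $M=B\rtimes G$ be a trace-preserving crossed product, with canonical unitaries $u_g$.
Then $\ell^\infty(G)$ acts diagonally on $L^2(M)=\bigoplus_hL^2(B)u_h$, commuting with $B$ and $\rho(B)$.
The projection given by $X\subset G$ is written $1_X$.
For a subgroup $H\le G$,
\begin{equation}\label{eq:net}
P\not\prec B\rtimes H\iff\text{some net of unitaries $p_k\in P$ has $\|1_{gHh}p_k\|_2\to0$ for all $g,h\in G$}.
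\end{equation}
This condition is unchanged if $H$ is replaced by a subgroup of finite index.

\subsection{Coxeter groups and root systems}
We refer to \cite{Hum,BB} for the basic theory.
Let $(W,S)$ be a Coxeter system of arbitrary rank.
Let $V$ be its geometric representation, with basis $(\alpha_s)_{s\in S}$, invariant form $\ip{\,}{\,}$, root system $\Phi=\Phi^+\sqcup\Phi^-$ and reflections $s_\gamma$.
For $J\subset S$ we have the corresponding objects $W_J$, $V_J$ and $\Phi_J=\Phi\cap V_J$.
The set $J^\perp$ consists of the elements of $S\smallsetminus J$ adjacent to no element of $J$ in the Coxeter graph.

The \emph{half-space} of a root $\gamma$ is $D_\gamma=\{x\in W\mid x^{-1}\gamma\in\Phi^-\}$.
We have $gD_\gamma=D_{g\gamma}$ and $D_{-\gamma}=W\smallsetminus D_\gamma$.
The set $\Sigma(x,y)$ of half-spaces containing $y$ but not $x$ has $\ell(x^{-1}y)$ elements.
Their roots lie in $x\Phi_I$ if $y\in xW_I$.
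The following facts are known in finite rank, and the general case follows at once.
\begin{itemize}
\item[(C1)] $D_\gamma$ and $D_\delta$ are comparable under inclusion if and only if $\ip\gamma\delta\ge1$ \cite{BH1}.
\item[(C2)] Every nonzero coefficient of a root has absolute value at least $1$ \cite{Bri}.
\item[(C3)] For finite $J$, only finitely many of the numbers $\ip\gamma\delta$ ($\gamma,\delta\in\Phi_J$) lie in $(-1,1)$ \cite[Section 4.5]{BB}.
\item[(C4)] If $\gamma\in\Phi^+\smallsetminus\{\alpha_s\}$ and $\ip\gamma{\alpha_s}>0$, then $s\gamma$ has smaller depth than $\gamma$ \cite[Section 4.6]{BB}.
\end{itemize}
Since $D_\gamma\subset D_\delta$ implies $D_{-s_\gamma\delta}\subset D_\gamma$, it follows from (C1) that
\begin{equation}\label{eq:mirror}
\text{if $|\ip\gamma\delta|>1$, then some $\varepsilon\in\{\pm\delta,\pm s_\gamma\delta\}$ has $D_\varepsilon\subset D_\gamma$ and $\ip\gamma\varepsilon>1$}.
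\end{equation}

We call $J\subset S$ \emph{indefinite} if it is finite and connected and $W_J$ is neither finite nor affine.
Then $W_J$ is non-amenable \cite{Har}, and its normalizer is $W_J\times W_{J^\perp}$ \cite{BH2}.
Its nontrivial conjugacy classes are infinite, because its subgroups of finite index have trivial center \cite{Qi}.

An irreducible $W$ with no indefinite subset is finite, affine, or one of the locally finite groups of types $A_\infty$, $A_{\infty,\infty}$, $B_\infty$, $D_\infty$ (cf.\ \cite[Section 4.4]{Nui}).
These are the amenable irreducible Coxeter groups.
For any other irreducible $W$, every finite subset of $S$ lies in an indefinite one, and so $L(W)$ is a II$_1$ factor.

\emph{In the rest of Section \ref{sec:pre}, we fix an indefinite subset $J$.}

\begin{lem}\label{lem:roots}
{\bf (i)} Some $v\in V_J$ with positive coefficients satisfies $\ip v\gamma\le-1$ for all $\gamma\in\Phi^+\smallsetminus\Phi_{J^\perp}$.\\
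{\bf (ii)} For $\gamma,\delta\in\Phi_J$, the function $\ip\gamma\cdot$ is unbounded on $W_J\delta$.\\
{\bf (iii)} For $\gamma\in\Phi_J$, the roots $\delta\in\Phi_J$ with $|\ip\gamma\delta|>1$ span $V_J$.\\
{\bf (iv)} The group $W_J\cap gW_{J^\perp}g^{-1}$ is finite for every $g\in W$.
\end{lem}
\begin{proof}
{\bf (i)} The form on $V_J$ is not positive semidefinite.
The Perron--Frobenius theorem therefore gives $v$ with positive coefficients and $\ip v{\alpha_s}<0$ for $s\in J$.
Adjacent simple roots have inner product at most $-1/2$.
After scaling, we thus have $\ip v{\alpha_s}\le-1$ for all $s\notin J^\perp$, while $\ip v{\alpha_s}=0$ for $s\in J^\perp$.
Now apply (C2).

{\bf (ii)} Suppose that a subspace $U\subset V_J$ contains a root, and that each root of $\Phi_J$ lies in $U$ or is orthogonal to $U$.
Then $U=V_J$, since $J$ is connected.
In particular $W_J\gamma$ and $W_J\delta$ both span $V_J$.
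If the claim failed, then $\ip v\cdot$ would therefore be bounded on $\Phi_J$.
Then $\Phi_J$ would be bounded, and the discrete group $W_J\subset{\rm GL}(V_J)$ would be finite.

{\bf (iii)} Assume that these roots span a proper subspace $U$, and let $U'$ be spanned by $\Phi_J\smallsetminus U$.
If a root $\delta\in U$ is not orthogonal to some $\varepsilon\in\Phi_J\smallsetminus U$, then $s_\delta\varepsilon\notin U$, so $\delta\in U'$.
Hence $U'=V_J$ by the observation in (ii).
Take $\delta\in\Phi_J$ with $|\ip\gamma\delta|>3$, and $\varepsilon\in\Phi_J\smallsetminus U$ with $b=\ip\delta\varepsilon\neq0$.
The roots $\varepsilon$, $\varepsilon-2b\delta$ and $\delta-2b\varepsilon$ lie outside $U$, so $|\ip\gamma\cdot|\le1$ on them.
The first two give $|b|<1$.
The third then gives $|\ip\gamma\delta|<3$, a contradiction.

{\bf (iv)} We may take $g$ shortest in $W_JgW_{J^\perp}$.
By Kilmoyer's theorem, the intersection is then generated by a subset of $J$.
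Assume that this subset has a component $I$ with $W_I$ infinite, so that $g^{-1}V_I\subset V_{J^\perp}$.
By the Perron--Frobenius theorem, some $v_0\in V_I$ with positive coefficients has $\ip{v_0}{\alpha_s}\le0$ for all $s\in S$.
Induction on $\ell(x)$ shows that $xv_0-v_0$ has nonnegative coefficients for all $x\in W$.
This contradicts $g^{-1}v_0\in V_{J^\perp}$.
\end{proof}

\subsection{A chain of half-spaces}
\begin{prop}\label{prop:chain}
There are $w\in W_J$, $\alpha\in\Phi_J$ and $H\le W$ with the following properties, where $D_i=w^iD_\alpha$ and $i\in\mathbb{Z}$ is arbitrary.\\
{\bf (i)} $D_{i+1}\subsetneq D_i$, and $H$ is the stabilizer of the ordered pair $(D_i,D_{i+1})$.\\
{\bf (ii)} $H=(H\cap W_J)\times W_{J^\perp}$ with $H\cap W_J$ finite, and $W_J$ acts on $W/H$ with finite stabilizers.\\
{\bf (iii)} If $\gamma\in\Phi$ and $s_\gamma\notin H$, then $|\ip\gamma{w^i\alpha}|\ge1$ or $|\ip\gamma{w^{i+1}\alpha}|\ge1$.\\
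{\bf (iv)} Let $a\in W$. The elements $h$ such that one of $h,ha$ lies in $D_{i+1}$ and the other lies outside $D_i$ form finitely many cosets $Hh$. If $a\in W_J$, these cosets lie in $HW_J$.\\
{\bf (v)} $D_0$ has three pairwise disjoint $W_J$-translates.
\end{prop}
\begin{proof}
By Lemma \ref{lem:roots} (iii) and (\ref{eq:mirror}), we can choose successively $\varepsilon_1,\dots,\varepsilon_{r+1}\in\Phi_J$ with decreasing half-spaces, such that $\varepsilon_1,\dots,\varepsilon_r$ is a basis of $V_J$ and $b=\ip{\varepsilon_r}{\varepsilon_{r+1}}>1$.
The root $\varepsilon_{r+2}=-s_{\varepsilon_{r+1}}\varepsilon_r=2b\varepsilon_{r+1}-\varepsilon_r$ continues the decreasing chain.
The numbers $\ip{\varepsilon_1}{\varepsilon_j}$ ($r\le j\le r+2$) are at least $1$ and cannot all equal $1$.
Put $\alpha=\varepsilon_1$, and let $\beta$ be one of these $\varepsilon_j$ with $\ip\alpha\beta=\cosh\theta>1$, $\theta>0$.
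Let $H$ be the pointwise stabilizer of the plane $V_0$ spanned by $\alpha$ and $\beta$.

The set $\Psi=\{\gamma\in\Phi\mid D_\beta\subset D_\gamma\subset D_\alpha\}$ is finite, and
\begin{equation}\label{eq:convex}
\text{if $\alpha,\beta\in x\Phi_I$ for some $x\in W$ and $I\subset S$, then $\Psi\subset x\Phi_I$},
\end{equation}
since $xW_I$ then meets both $D_\beta$ and $D_{-\alpha}$.
Thus the span of $\Psi$ is $V_J$.
The group $H$ permutes $\Psi$, so it normalizes $W_J$, and $H\cap W_J$ acts faithfully on $\Psi$.
With Lemma \ref{lem:roots} (iv), this proves (ii).

We claim that there is $c>0$ such that
\begin{equation}\label{eq:gap}
\max(|\ip\gamma\alpha|,|\ip\gamma\beta|)\ge c\quad\text{whenever }s_\gamma\notin H.
\end{equation}
For $\gamma\in\Phi_J$ this follows from (C3).
Otherwise we may assume $\gamma\in\Phi^+\smallsetminus(\Phi_J\cup\Phi_{J^\perp})$, and this set is $W_J$-invariant.
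Take $x\in W_J$ such that $x\gamma$ has minimal depth.
By (C4), $\ip{x\gamma}{\alpha_s}\le0$ for all $s\in J$.
By Lemma \ref{lem:roots} (i), $\ip{x\gamma}{\alpha_s}\le-c_0$ for some $s\in J$, where $1/c_0$ is the sum of the coefficients of $v$.
By (\ref{eq:convex}), one of $x\alpha$, $x\beta$ involves this $\alpha_s$.
By (C2), its inner product with $x\gamma$ has absolute value at least $c_0$.
This proves (\ref{eq:gap}).

Put $\beta_0=\alpha$, $\beta_1=\beta$ and $\beta_{j+1}=-s_{\beta_j}\beta_{j-1}$.
These roots have strictly decreasing half-spaces, $s_\beta s_\alpha$ maps $\beta_j$ to $\beta_{j+2}$, and
\[
\beta_j=\frac{\sinh((4n-j)\theta)}{\sinh(4n\theta)}\beta_0+\frac{\sinh(j\theta)}{\sinh(4n\theta)}\beta_{4n}.
\]
Choose $n$ so large that both coefficients are less than $c/2$ for $j=2n,2n+1$, and put $w=(s_\beta s_\alpha)^{2n}$.
Since $s_\beta s_\alpha$ preserves $V_0$, it normalizes $H$.
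So (\ref{eq:gap}) also holds for the pair $\beta_{2n},\beta_{2n+1}$.
This gives (iii) for $i=0$, and hence for all $i$.
Claim (i) holds since $w^i\alpha$ and $w^{i+1}\alpha$ span $V_0$.

In (iv), the half-spaces $h^{-1}D_i$ and $h^{-1}D_{i+1}$ lie in the finite set $\Sigma(1,a)\cup\Sigma(a,1)$, and they determine $Hh$.
If $a\in W_J$, then $V_0\subset hV_J$.
So $V_J=hV_J$ by (\ref{eq:convex}), and $h$ normalizes $W_J$.

Finally, by \cite[Theorem 14]{CR}, there are three roots of $\Phi_J$ with pairwise disjoint half-spaces.
Each of these contains a $W_J$-translate of $D_0$, by Lemma \ref{lem:roots} (ii) and (\ref{eq:mirror}).
\end{proof}

We keep this notation.
For $x,y\in W$, put
\[
\cP(x,y)=\{gH\in W/H\mid x\notin gD_0,\ y\in gD_2\},\qquad\nu(y)=|\cP(1,y)|.
\]
Then $\cP(gx,gy)=g\cP(x,y)$.
The cosets $w^lH$ are distinct, and
\begin{equation}\label{eq:many}
\text{if $x\notin D_i$ and $y\in D_j$, then $w^lH\in\cP(x,y)$ for $i\le l\le j-2$}.
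\end{equation}

\begin{lem}\label{lem:count}
{\bf (i)} There is $m$ such that $|\cP(x,y)\mathbin{\triangle}\cP(xa,yb)|\le m(\ell(a)+\ell(b))$ for all $x,y,a,b\in W$. In particular $\cP(x,y)$ is finite.\\
{\bf (ii)} For $d\ge1$, put $Y_d=\{y\in W\smallsetminus D_0\mid|\cP(y,c)|\le d\text{ for some }c\in D_4\}$.
Then $HY_d=Y_d$, and for every $z\in W$ at most $d$ cosets $Hy\subset Y_d$ satisfy $yz\in D_4$.
\end{lem}
\begin{proof}
Order $\Sigma(x,y)$ linearly so that each half-space precedes those it properly contains.
By (C1), the roots of two of its members have inner product greater than $-1$.
So Proposition \ref{prop:chain} (iii) gives:
\begin{itemize}
\item[$(*)$] If $D_\gamma,gD_i,gD_{i+1}\in\Sigma(x,y)$ and $s_\gamma\notin gHg^{-1}$, then $D_\gamma$ is comparable with $gD_i$ or with $gD_{i+1}$.
\end{itemize}

{\bf (i)} Let $m_0$ be the number of half-spaces $D$ with $D_2\subset D\subset D_0$.
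Consider distinct cosets $g_jH\in\cP(x,y)$ with the same half-space $g_jD_2$.
Number them so that $g_1D_1$ is the earliest of the $g_jD_1$.
Each $g_jD_1$ contains $g_1D_2$, so by (C1) its reflection is not in $g_1Hg_1^{-1}$.
By $(*)$ with $i=0$, we get $g_1D_2\subset g_jD_1\subset g_1D_0$.
As $(g_jD_1,g_jD_2)$ determines $g_jH$, there are at most $m_0$ such cosets.
Symmetrically, at most $m_0$ elements of $\cP(x,y)$ have the same half-space $gD_0$.
Multiplying $x$ or $y$ on the right by a generator changes membership only in one half-space and its complement.
So $m=2m_0$ works.

{\bf (ii)} The first claim holds since $H$ fixes every $D_i$.
Let $Hy_j$ be the cosets in question, and put $g_j=y_j^{-1}$.
Then $g_jD_i\in\Sigma(1,z)$ for $0\le i\le4$.
Number the cosets so that $g_1D_3$ is the latest of the $g_jD_3$.
The reflections of $g_jD_2$ and $g_jD_3$ generate an infinite subgroup of $g_jW_Jg_j^{-1}$.
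By Proposition \ref{prop:chain} (ii), one of them is not in $g_1Hg_1^{-1}$.
By $(*)$ with $i=3$, its half-space contains $g_1D_4$.
Hence $g_jD_2\supset g_1D_4$.
Thus $g_jH\in\cP(1,g_1c)=g_1\cP(y_1,c)$ for all $j$ and all $c\in D_4$, and the claim follows.
\end{proof}

\subsection{Means and spectral gap}
A \emph{mean} is a finitely additive probability measure on the subsets of $W$.
For $D,K\subset W$, put $D^K=\{h\in W\mid hK\subset D\}$.

\begin{lem}\label{lem:mean}
Let $G$ be $W_J$ or $W$, and let $\mu$ be a mean with $\mu(Hh)=0$ for all $h\in G$.
Put $\bar\mu(D)=\inf_K\mu(D^K)$, where $K$ runs over the finite subsets of $G$.
Then $g\mapsto\bar\mu(gD_0)$ is not constant on $W_J$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:chain} (iv), we have $D_1\subset D_0^K$ and $W\smallsetminus D_1\subset(W\smallsetminus D_2)^K$ up to null sets.
Hence $\bar\mu(D_0)+\bar\mu(W\smallsetminus D_2)\ge1$.
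As $W\smallsetminus D_2=w^2s_\alpha D_0$, a constant value would be at least $1/2$.
By Proposition \ref{prop:chain} (v), it would be at most $1/3$.
\end{proof}

\begin{cor}\label{cor:gap}
$L(W_J)$ has spectral gap in $L(W)$, with relative commutant $L(W_{J^\perp})$.
\end{cor}
\begin{proof}
Otherwise the conjugation representation of $W_J$ on $\ell^2(W\smallsetminus W_{J^\perp})$ has almost invariant vectors.
So there is a mean $\mu$, invariant under conjugation by $W_J$, with $\mu(W_{J^\perp})=0$.
The function $h\mapsto\mu(W_{J^\perp}h)$ on $W_J$ is summable, is constant on conjugacy classes and vanishes at $1$.
Hence it is zero, and $\mu(Hh)=0$ for $h\in W_J$.
For $g\in W_J$ we have $\mu((gD)^K)=\mu(gD^K)=\mu(D^Kg)=\mu(D^{g^{-1}K})$.
This contradicts Lemma \ref{lem:mean} for $G=W_J$.
\end{proof}

\section{Main results}\label{sec:main}
\subsection{Tensor indecomposability}\label{sec:tensor}
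In this subsection, $(W,S)$ is an irreducible Coxeter system of arbitrary rank and $W$ is non-amenable.
Everything rests on the following theorem, which is proved in Section \ref{sec:comm}.

\begin{thm}\label{thm:key}
Let $M=B\rtimes W$ be a trace-preserving crossed product which is a factor, and let $Q\subset M$ be a regular subalgebra.
Then there is $A\in\{Q,\ Q'\cap M\}$ such that
\[
A\prec B\rtimes W_{J^\perp}\quad\text{for every finite }J\subset S.
\]
Moreover, $A\lessdot B$.
\end{thm}

\begin{cor}\label{cor:group}
Every nontrivial normal subgroup $G$ of $W$ has trivial centralizer.
In particular $W$ is directly indecomposable.
\end{cor}
\begin{proof}
Apply the theorem to $L(G)\subset L(W)$.
By (\ref{eq:net}), one of $G$ and its centralizer is covered, for every indefinite $J$, by finitely many sets $gW_{J^\perp}h$.
By Lemma \ref{lem:roots} (iv), it meets each such $W_J$ in a finite normal subgroup, hence trivially.
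\end{proof}

\begin{thm}\label{thm:tensor}
{\bf (i)} If $L(W)=P\otimes Q$, then $P$ or $Q$ is amenable.
The same holds for every factor $B\rtimes W$ with $B$ amenable.\\
{\bf (ii)} If $J^\perp$ spans no edge for some finite $J\subset S$, then $L(W)$ is prime.
If $S$ is countable and there is no such $J$, then $L(W)$ is McDuff.\\
{\bf (iii)} If $J^\perp=\emptyset$ for some finite $J\subset S$, then $L^\infty(X)\rtimes W$ is prime for every free ergodic probability measure preserving action of $W$.
If $S$ is countable and there is no such $J$, then one of these factors is McDuff.
\end{thm}
\begin{proof}
Tensor factors are regular, so Theorem \ref{thm:key} gives (i).
It also gives the first claims of (ii) and (iii).
Indeed, there $B\rtimes W_{J^\perp}$ is abelian, so that $A$ is not a II$_1$ factor.

Let $S$ be the increasing union of finite sets $J_n$.
If each $J_n^\perp$ spans an edge $\{s_n,t_n\}$, then $(u_{s_n})$ and $(u_{t_n})$ are central sequences whose commutators have $2$-norm $\sqrt2$.
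This completes (ii).

For (iii), choose the $J_n$ inductively, together with elements $s_n\in J_n^\perp\cap J_{n+1}$.
Put $T_n=\{s_k\mid k>n\}$.
Let $I$ be the disjoint union of all the $W$-sets $W/W_{T_n}$ and $W/W_{J_n\cup T_n}$, and let $X=\mathbb{T}^I$ with the Haar measure.
The action on $I$ is faithful.
Its orbits are infinite, since proper parabolic subgroups have infinite index (cf.\ \cite{Deo}).
So the action on $X$ is free and ergodic.
Each point of $I$ is fixed by almost all $s_n$, so $(u_{s_n})$ is central.
The coordinate functions $z_n$ at the base points of $W/W_{J_n\cup T_n}$ also form a central sequence, and $\|[u_{s_n},z_n]\|_2=\sqrt2$.
\end{proof}

\begin{exmp}\label{ex}\rm
Let all edges be labelled $\infty$.

(a) If the Coxeter graph is a ray, then $L(W)\simeq L(W)\otimes R$.
So ``amenable'' cannot be replaced by ``finite-dimensional'' in (i).

(b) Attach a leaf to each vertex of a countably infinite complete graph.
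Then $L(W)$ is prime, while some group measure space factor of $W$ is not.

(c) Countability is needed in (ii).
Let $\mathcal U$ be a free ultrafilter on $\mathbb{N}$.
Take disjoint edges $\{a_n,b_n\}$ ($n\in\mathbb{N}$) and a complete graph on vertices $t_I$ ($I\subset\mathbb{N}$, $I\notin\mathcal U$).
Join $t_I$ to $a_n$ and $b_n$ for $n\in I$.
Then $J^\perp$ spans an edge for every finite $J$.
Let $M_I$ be generated by the $u_{a_n},u_{b_n}$ with $n\in I$.

Suppose that $L(W)$ is not prime.
By Theorem \ref{thm:key}, it has a II$_1$ tensor factor $P\prec M_{\mathbb{N}}$, so $P\simeq R$.
Hence $L(W)$ has a central sequence of unitaries $x_k$ of trace zero.
By Corollary \ref{cor:gap}, the $2$-norm distance from $x_k$ to $M_I$ tends to $0$ for each $I\in\mathcal U$.
Passing to a subsequence, we may assume that the distance from $x_k$ to $M_{I_k}$ tends to $0$ for some disjoint finite sets $I_k$.
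One of $\bigcup I_{2k}$ and $\bigcup I_{2k+1}$ has its complement in $\mathcal U$.
The corresponding $x_k$ then approach the scalars, a contradiction.
\end{exmp}

\subsection{The Isomorphism Problem}\label{sec:iso}
For a Coxeter group $W=\prod_{\omega\in\Omega}W_\omega$ with irreducible components $W_\omega$, let $\Omega_{\rm na}$ be the set of $\omega$ for which $W_\omega$ is non-amenable.

\begin{thm}\label{thm:iso}
Let $W=\prod_{\omega\in\Omega}W_\omega$ and $W'=\prod_{\omega'\in\Omega'}W'_{\omega'}$ be countable Coxeter groups.\\
{\bf (i)} $L(W)\otimes R\simeq L(W')\otimes R$ if and only if both of the following hold:

{\bf (I)} The centers of $L(W)$ and $L(W')$ are isomorphic.

{\bf (II)} There is a bijection $\varphi:\Omega_{\rm na}\to\Omega'_{\rm na}$ with $L(W_\omega)\otimes R\simeq L(W'_{\varphi(\omega)})\otimes R$ for all $\omega\in\Omega_{\rm na}$.\\
{\bf (ii)} Suppose that $L(W)$ is a II$_1$ factor which is not McDuff.
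Then $L(W')$ is stably isomorphic to $L(W)$ if and only if there is a bijection $\varphi:\Omega\to\Omega'$ such that $L(W'_{\varphi(\omega)})$ is stably isomorphic to $L(W_\omega)$ for all $\omega$.
\end{thm}

For McDuff factors, (i) describes both isomorphism and stable isomorphism.
So the two parts together cover all II$_1$ factors of countable Coxeter groups.
The proof uses two lemmas.
For a tensor factor $P$ of $M$, put $P^c=P'\cap M$.

\begin{lem}\label{lem:match}
Let $M=\bigotimes_{i\in\Lambda}M_i=\bigotimes_{j\in\Lambda'}N_j$, where each $M_i$ and each $N_j$ is either $R$ or an amplification of the factor of a non-amenable irreducible Coxeter group.
Then there is a bijection $i\leftrightarrow j$ between the indices of the non-amenable factors such that $M_i\lessdot N_j$, $N_j\lessdot M_i$ and $M_i^c\lessdot N_j^c$.
\end{lem}
\begin{proof}
Write $i\sim j$ if $M_i\lessdot N_j^c$ fails.
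Both $M_i$ and $N_j$ are then non-amenable.
We claim that in this case $M_i^c\lessdot N_j^c$ holds and $N_j\lessdot M_i^c$ fails.
Relative amenability between tensor factors is unaffected by amplifications, so for this claim we may assume $N_j=L(W)$.

Apply Theorem \ref{thm:key} to $Q=M_i$ and the trivial action on $B=N_j^c$.
It gives $M_i^c\lessdot B$ and $M_i^c\prec B\otimes L(W_{J^\perp})$, where $J$ is any indefinite subset.
By (F1) and (F2), $L(W_J)e\lessdot M_i$ for some $e\ne0$.
If $N_j\lessdot M_i^c$, then $L(W_J)e$ is amenable by (F3), which is false.
This proves the claim.

Thus $\sim$ is symmetric in the two decompositions.
Since $M_{i'}\subset M_i^c$ for $i'\neq i$, each $j$ is related to at most one $i$, and vice versa.

Fix a non-amenable $M_i$, and let $I$ be the set of $j$ not related to $i$.
Write $N_F=\bigotimes_{j\in F}N_j$.
For finite $F\subset I$, (F3) shows that $E_{M_i}$ extends to a conditional expectation on $\mathbb{B}(L^2(N_F))\otimes N_{\Lambda'\smallsetminus F}$.
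Compose it with the compression
\[
\mathbb{B}(L^2(N_I))\otimes N_{\Lambda'\smallsetminus I}\to\mathbb{B}(L^2(N_F))\otimes N_{\Lambda'\smallsetminus I}.
\]
On $M$ these compressions converge to the identity, so a cluster point shows that $M_i\lessdot N_{\Lambda'\smallsetminus I}$.
As $M_i$ is non-amenable, $I\ne\Lambda'$.
Hence $i\sim j$ for exactly one $j$, and $M_i\lessdot N_j$.
The rest follows by symmetry.
\end{proof}

Part (i) of the next lemma is a variant of \cite[Lemma 5.2]{IM}.
Inductive limits of subfactors with spectral gap were studied by Popa \cite{Po2}.

\begin{lem}\label{lem:conj}
Let $M=P\otimes Q$ be a separable factor with $P$ of type II$_1$, and let $A\subset M$ be a subfactor with spectral gap.\\
{\bf (i)} If $A\lessdot P$, then $Ae\prec P$ for every nonzero projection $e\in A'\cap M$.\\
{\bf (ii)} If moreover $Q=Q_0\otimes R$, then $uAu^*\subset P\otimes R$ for a unitary $u\in M$.\\
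{\bf (iii)} Two embeddings $A\to P$ which are unitarily conjugate in $M$ are so in $P$.\\
{\bf (iv)} An embedding $A\to M$ which is a pointwise $2$-norm limit of inner automorphisms of $M$ is the restriction of an inner automorphism.
\end{lem}
\begin{proof}
{\bf (i)} The map $E_P$ is a pointwise limit of convex combinations of conjugations by unitaries of $Q$.
So $\mathcal H=L^2(M)\otimes_PL^2(M)$ is weakly contained in $L^2(M)$.
Therefore $\sum_{a\in F}|a-\rho(a)|^2$ has no spectrum in $(0,1/\kappa)$ on $\mathcal H$.
The vectors $\xi_i$ witnessing $A\lessdot P$ thus approach the space of $A$-central vectors, while $\|e\xi_i\|^2\to\tau(e)>0$.

{\bf (ii)} Take a maximal partial isometry $u\in M$ such that $u^*u\in A'$ and $uAu^*\subset P\otimes R$.
Assume $e=1-u^*u\ne0$, and take $f,\pi,v$ witnessing $Ae\prec P$.
Put $C=\pi(A)'\cap f\mathbb{M}_k(P)f$.
Then $vv^*\in C\otimes Q_0\otimes R$.
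In this algebra, every projection has the same center-valued trace as a projection of $C\otimes R$, and so is equivalent to one.
Multiplying $v$ on the left, we may thus assume $vAv^*\subset\mathbb{M}_k(P\otimes R)$.
The trace of $vv^*$ is at most that of $1-uu^*$.
After a further multiplication by a partial isometry of the factor $\mathbb{M}_k(P\otimes R)$, we have $v\in M$ and $vv^*\le1-uu^*$.
Then $u+v$ contradicts maximality.

{\bf (iii)} Let $C$ be the relative commutant in $\mathbb{M}_2(P)$ of the direct sum of the two embeddings.
Its relative commutant in $\mathbb{M}_2(M)$ is $C\otimes Q$.
The diagonal matrix units are equivalent in $C\otimes Q$.
So they have the same center-valued trace, and are equivalent in $C$.

{\bf (iv)} Let the embedding be $\lim{\rm Ad}\,u_k$.
By spectral gap, after passing to a subsequence there are unitaries $c_k\in A'\cap M$ with $\|u_k^*u_{k+1}-c_k\|_2\le2^{-k}$.
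Then $u_kc_{k-1}^*\dotsm c_1^*$ converges to the required unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
{\bf (i)} Let $Z$ be the center of $L(W)$.
Connes' theorem \cite{Con}, applied to the product of the amenable components, gives $L(W)\otimes R\simeq Z\otimes M$, where $M=R\otimes\bigotimes_{\omega\in\Omega_{\rm na}}L(W_\omega)$ is a factor.
By uniqueness of the central decomposition, $Z\otimes M$ determines $Z$ and $M$.
Since $R$ is isomorphic to its countable tensor powers, (II) implies that $W$ and $W'$ give isomorphic factors $M$.

Conversely, identify these two factors.
Let $M_i=L(W_\omega)$ and $N_j=L(W'_{\omega'})$ be matched by Lemma \ref{lem:match}.
Using a new copy of $R$, consider the tensor factors $A=M_i\otimes R$ and $P=N_j\otimes R$ of $M\otimes R$.
We have to show $A\simeq P$.

The algebra $A$ is generated by an increasing sequence $A_n=L(W_{J_n})\otimes\mathbb{M}_{2^n}(\mathbb{C})$ with $J_n$ indefinite.
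Each $A_n$ has spectral gap in $M\otimes R$ by Corollary \ref{cor:gap}, and $A_n\lessdot M_i\lessdot N_j$.
By Lemma \ref{lem:conj} (ii), there are unitaries $u_n$ with $u_nA_nu_n^*\subset P$.
By (iii) of that lemma, we can choose them so that ${\rm Ad}\,u_{n+1}$ agrees with ${\rm Ad}\,u_n$ on $A_n$.
They define a trace-preserving embedding $f:A\to P$.
Symmetrically we obtain $f':P\to A$.

The map $f'f$ is a pointwise limit of inner automorphisms of $M\otimes R$.
By Lemma \ref{lem:conj} (iv) and (iii), its restriction to each $A_n$ is implemented by a unitary of $A$.
Thus $f'f$ is approximately inner in $A$, and similarly $ff'$ is approximately inner in $P$.

We conclude by Elliott's intertwining argument.
Choose inductively unitary conjugates $f_k$ of $f$ and $f'_k$ of $f'$, and increasing finite sets $F_k$, $G_k$ with dense unions in the unit balls of $A$, $P$, as follows.
We require $f_k(F_k)\subset G_k$ and $f'_k(G_k)\subset F_{k+1}$.
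We also require that $f'_kf_k$ and $f_{k+1}f'_k$ are within $2^{-k}$ of the identity, in $2$-norm, on $F_k$ and $G_k$ respectively.
Then $f_k$ and $f'_k$ converge pointwise to mutually inverse isomorphisms.

{\bf (ii)} The hypothesis implies that $\Omega=\Omega_{\rm na}$ is finite and that no $L(W_\omega)$ is McDuff.
Sufficiency is then clear.
For necessity, note that the same remarks apply to $W'$.
Write $M=L(W)=\bigotimes M_i=\bigotimes N_j$, where $M_i=L(W_i)$ and $N_j$ is an amplification of $L(W'_j)$.
Let $i$ and $j$ be matched by Lemma \ref{lem:match}.
We may assume $|\Omega|\ge2$.

By Theorem \ref{thm:tensor} (ii), $M_i$ is prime, and each component $W_k$ has an indefinite subset $J_k$ such that $J_k^\perp$, taken in that component, spans no edge.
By Corollary \ref{cor:gap}, $A=\bigotimes_{k\ne i}L(W_{J_k})$ has spectral gap, and $A'\cap M=M_i\otimes C_0$ with $C_0$ abelian.
As $A\subset M_i^c\lessdot N_j^c$, Lemma \ref{lem:conj} (i) gives $f,\pi,v$ witnessing $A\prec N_j^c$.
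Conjugation by $v$ identifies a nonzero corner of $M_i\otimes C_0$ with a corner of $C\otimes N_j$, where $C=\pi(A)'\cap f\mathbb{M}_k(N_j^c)f$.
Comparing central decompositions, we see that $M_i$ is stably isomorphic to $C_1\otimes N_j$ for some finite factor $C_1$.
Since $M_i$ is prime, $C_1$ is a matrix algebra.
\end{proof}

\section{Relative commutants of regular subalgebras}\label{sec:comm}
\subsection{Proof of Theorem \ref{thm:key}}
Throughout this section, $W$, $M=B\rtimes W$ and $Q$ are as in Theorem \ref{thm:key}, and $P=Q'\cap M$.
Every unitary normalizing $Q$ normalizes $P$, so $P$ is also regular.
Let $M^0$ and $M_J^0$ be the linear spans of the $bu_g$ with $b\in B$ and with $g\in W$ and $g\in W_J$, respectively.

\begin{defn}
A subalgebra $A\subset M$ is \emph{$J$-amenable} if some positive linear map $\langle M,e_B\rangle\to A$ agrees with $E_A$ on $M^0_J$.
\end{defn}

The theorem follows from three propositions, proved in Sections \ref{sec:lemmas}--\ref{sec:nonamenable}.

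\begin{prop}\label{prop:local}
{\bf (i)} If $A$ is $J$-amenable for every indefinite $J$, then $A\lessdot B$.\\
{\bf (ii)} If $A$ is regular, $J$ is indefinite and $A\prec B\rtimes W_{J^\perp}$, then $A$ is $J$-amenable.
\end{prop}

\begin{prop}\label{prop:am}
If $M$ is separable and $Q\lessdot B$, then $Q\prec B\rtimes W_{J^\perp}$ for every indefinite $J$.
\end{prop}

\begin{prop}\label{prop:nonam}
If $J$ is indefinite and $Q$ is not $J$-amenable, then $P\prec B\rtimes W_{J^\perp}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The last claim follows from the first by Proposition \ref{prop:local}.
Suppose that $M$ is separable.
If $Q\lessdot B$, apply Proposition \ref{prop:am}.
Otherwise, by Proposition \ref{prop:local} (i), $Q$ fails to be $J$-amenable for some indefinite $J$, and hence for all larger ones.
Then Proposition \ref{prop:nonam} applies.
This suffices, since $J^\perp$ decreases as $J$ grows.

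In general, assume that the first claim fails.
Then for one indefinite $J$, neither $Q$ nor $P$ embeds into $B\rtimes W_{J^\perp}$.
Every countable subset of $M$ lies in a subalgebra $B_1\rtimes W_T$, where $T\supset J$ is countable and connected, and $B_1$ is separable and $W_T$-invariant.
Given such a subalgebra, choose a larger one containing:
\begin{itemize}
\item countably many unitaries normalizing $Q$ which generate an algebra containing the given one;
\item countably many unitaries which average each element of a dense sequence of the given algebra arbitrarily close to the scalars;
\item sequences of unitaries of $Q$ and of $P$ satisfying (\ref{eq:net}) for $W_{J^\perp}$ and all $g,h\in W_T$.
\end{itemize}
Iterating and taking the closure of the union, we get a separable factor $M_1$ of the same form.
The subalgebra $Q\cap M_1$ is regular in $M_1$, and its relative commutant contains $P\cap M_1$.
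This contradicts the separable case.
\end{proof}

\subsection{Some lemmas}\label{sec:lemmas}
Fix an indefinite $J$, and use the notation of Section \ref{sec:pre}.
Put $N=B\rtimes H$.
By Proposition \ref{prop:chain} (ii), embedding into $N$ is equivalent to embedding into $B\rtimes W_{J^\perp}$.
Also, since the stabilizers are finite, there is a $W_J$-equivariant map $\sigma\mapsto\mu_\sigma$ from $W/H$ to the probability measures on $W_J$.

Identify $\langle M,e_B\rangle$ with $\mathbb{B}(\ell^2(W))\otimes B$, so that $x\in M$ has matrix entries $x_{a,c}=E_B(u_a^*xu_c)$.
Let $\zeta$ be a map from $W$ to the nonnegative vectors in the unit ball of $\ell^2(W_J)$, with coordinates $\zeta^a\in\ell^\infty(W)$.
Define $V_\zeta:L^2(M)\to\ell^2(W_J)\otimes L^2(M)$ and $\theta_\zeta:\langle M,e_B\rangle\to\mathbb{B}(L^2(M))$ by
\[
V_\zeta\xi=\sum_{a\in W_J}\delta_a\otimes u_a^*\zeta^a\xi,\qquad\theta_\zeta(T)=V_\zeta^*\,[T_{a,c}]_{a,c\in W_J}V_\zeta.
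\]
Then $\theta_\zeta$ is a positive contraction whose range commutes with $\rho(B)$.
Direct computation gives $\|V_\zeta-V_{\zeta'}\|=\sup_h\|\zeta(h)-\zeta'(h)\|$ and
\begin{align}
\theta_\zeta(bu_g)&=\kappa_g\,bu_g,\quad\text{where }\kappa_g(h)=\ip{\zeta(h)}{g\zeta(g^{-1}h)}&&(b\in B,\ g\in W_J),\label{eq:left}\\
\theta_\zeta(T)\rho(u_g)&=\rho(u_g)\theta_{\zeta'}(T),\quad\text{where }\zeta'(h)=\zeta(hg)&&(g\in W).\label{eq:right}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:local}]
{\bf (i)} Coxeter groups of finite rank are weakly amenable with constant $1$ \cite{NR,Miz}.
Extending multipliers by zero, we obtain a net of finitely supported functions $\chi_i\to1$ on $W$ such that the maps $[T_{a,c}]\mapsto[\chi_i(ac^{-1})T_{a,c}]$ are contractions of $\langle M,e_B\rangle$.
The $i$-th map sends $M$ into $M^0_{J_i}$ for some indefinite $J_i$, and on $M$ these maps converge to the identity in $2$-norm.
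Compose them with maps witnessing $J_i$-amenability.
A cluster point is a contraction $\langle M,e_B\rangle\to A$ extending $E_A$, hence a conditional expectation.

{\bf (ii)} Put $\zeta(h)=\mu_{hH}^{1/2}$.
By (\ref{eq:left}) and (\ref{eq:right}), $\theta_\zeta$ is the identity on $M_J^0$ and takes values in $\langle M,e_N\rangle$.
Compose it with the conditional expectation onto $A$ given by (F2).
\end{proof}

\begin{lem}\label{lem:criterion}
Let $\zeta_n$ be maps as above, and put $\theta_n=\theta_{\zeta_n}$ and $f_n=\theta_n(1)\in\ell^\infty(W)$.
Let $\phi_n$ be positive functionals on $\mathbb{B}(L^2(M))$ with $\phi_n|_M\le\tau$ and $\inf_n\phi_n(f_n)>0$.
Suppose that:

{\bf (I)} $\|[f_n,x]\|\to0$ for $x\in M^0$, and $\|\theta_n(x)-f_nx\|\to0$ for $x\in M_J^0$.

{\bf (II)} $\phi_n([y,a\theta_n(T)b])\to0$ for $y\in Q$, $a,b\in M$ and $T\in\langle M,e_B\rangle$.\\
Then $Q$ is $J$-amenable.
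\end{lem}
\begin{proof}
Take limits along a free ultrafilter.
For any operator $T$ and $x\in M$, both $|\phi_n(Tx)|$ and $|\phi_n(xT)|$ are at most $\|T\|\|x\|_2$.
So (I) gives $\phi_n(a[f_n,x]b)\to0$ for all $a,b,x\in M$.
It follows that $\lim\phi_n(f_nx)=\tau(zx)$ for some $z\in M$ with $0\le z\le1$ and $\tau(z)>0$.

For $T\ge0$ and $c\in Q$, (II) gives
\[
\lim\phi_n(\theta_n(T)cc^*)=\lim\phi_n(c^*\theta_n(T)c)\in[0,\|T\|\tau(cc^*)].
\]
Thus $\tau(\Theta(T)y)=\lim\phi_n(\theta_n(T)y)$ ($y\in Q$) defines a positive contraction $\Theta:\langle M,e_B\rangle\to Q$.
By (I), $\Theta(x)=E_Q(zx)$ for $x\in M_J^0$.

The set of all $z\in M$ with $0\le z\le1$ for which such a $\Theta$ exists is convex and weakly closed.
If $u$ normalizes $Q$, then the functionals $\phi_n(u^*\cdot u)$ satisfy the hypotheses and yield $uzu^*$.
The element of least $2$-norm in the closed convex hull of these conjugates is $\tau(z)1$, because $Q$ is regular and $M$ is a factor.
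Divide the corresponding map by $\tau(z)$.
\end{proof}

\begin{lem}\label{lem:product}
Let $Y\subset Y_d$ and $C\subset D_4$ satisfy $HY=Y$ and $HC=C$.
Then for all unitaries $a,x\in M$,
\[
\|1_C(ax)\|_2\le\|1_{W\smallsetminus Y}a\|_2+\sqrt d\,\|1_{Y^{-1}C}x\|_2.
\]
\end{lem}
\begin{proof}
Write $1_Ya=\sum_ya_yu_y$, where $y$ runs over representatives of $H\backslash Y$ and $a_y=E_N(au_y^*)$.
Then $\sum_ya_ya_y^*\le1$.
So for $c\in C$,
\[
\|1_{Hc}((1_Ya)x)\|_2^2=\Bigl\|\sum_ya_yE_N(u_yxu_c^*)\Bigr\|_2^2\le\sum_y\|1_{y^{-1}Hc}x\|_2^2.
\]
Sum over $H\backslash C$.
By Lemma \ref{lem:count} (ii), each element of $W$ lies in $y^{-1}Hc$ for at most $d$ pairs $(Hy,Hc)$.
Hence $\|1_C((1_Ya)x)\|_2\le\sqrt d\,\|1_{Y^{-1}C}x\|_2$.
The remaining term $(1_{W\smallsetminus Y}a)x$ has norm $\|1_{W\smallsetminus Y}a\|_2$.
\end{proof}

\subsection{Proof for the amenable case}
\begin{proof}[Proof of Proposition \ref{prop:am}]
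Define $\pi:M\to M\otimes L(W)$ by $\pi(bu_g)=bu_g\otimes u_g$.
Then $\pi(Q)\lessdot M\otimes1$ \cite[proof of Lemma 4.1]{PV}.
Since $W$ is weakly amenable, \cite[Theorem 5.1]{PV} applies to $\pi(Q)$.
It provides a von Neumann algebra $\mathcal M\supset M$, a $*$-anti-homomorphism $\vartheta:M\to M'\cap\mathcal M$ and a net of normal states $\omega_i$ on $\mathcal M\otimes L(W)$ with the following properties, where $\hat u=\pi(u)(\vartheta(u^*)\otimes1)$:
\[
\omega_i(\pi(x))\to\tau(x),\qquad\omega_i(\hat a)\to1,\qquad\|\omega_i\circ{\rm Ad}\,\hat u-\omega_i\|\to0.
\]
Here $x\in M$, $a$ is any unitary of $Q$, and $u$ is any unitary normalizing $Q$.
The canonical positive vectors of the $\omega_i$ define a unit vector $\xi$ in an ultrapower of $L^2(\mathcal M)\otimes\ell^2(W)$, with
\[
\|\pi(x)\xi\|=\|\xi\pi(x)\|=\|x\|_2,\qquad\hat a\xi=\xi,\qquad\hat u\xi=\xi\hat u.
\]
Let $\ell^\infty(W)$ act on the second tensor factor, and define a mean by $\mu(X)=\|1_X\xi\|^2$.
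Assume $Q\not\prec N$.
We derive a contradiction with Lemma \ref{lem:mean} for $G=W$.

{\bf Step 1. $\mu(Hh)=0$ for all $h$:}\
The projection $e=1_{Hh}$ commutes with $\pi(N)$, and $e\pi(x)e=\pi(E_N(x))e$.
Given $r$, choose unitaries $a_1,\dots,a_r\in Q$ with $\|E_N(a_j^*a_i)\|_2\le r^{-2}$ for $i\ne j$.
Put $\eta_i=\pi(a_i)e\pi(a_i^*)\xi$.
Then $|\ip{\eta_i}{\eta_j}|\le r^{-2}$ for $i\ne j$.
Also $\ip{\eta_i}\xi=\mu(Hh)$, since $e$ commutes with $\mathcal M\otimes1$ and $\hat a\xi=\xi$ for $a=a_i^*$.
Thus $r\mu(Hh)\le\|\sum_i\eta_i\|\le\sqrt{r+1}$ for all $r$.

{\bf Step 2. $\bar\mu$ is invariant:}\
Let $F=\inf_K1_{D_0^K}$ on the ultrapower, so that $\bar\mu(gD_0)=\ip{\pi(u_g)F\pi(u_g^*)\xi}\xi$.
The projection $F$ commutes with both actions of $\mathcal M\otimes1$.
It also commutes with the right action of $\pi(M^0)$, since $D_0^Kg=D_0^{g^{-1}K}$.
Let $T\in\pi(M)F\pi(M)$.
The identity $\ip{T(\xi\pi(z))}{\xi\pi(z')}=\ip{T\xi}{\xi\pi(z'z^*)}$ holds for $z\in M^0$ and $z'\in M$, and by continuity for all $z\in M$.
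So for $u$ normalizing $Q$,
\[
\ip{T\pi(u)\xi}{\pi(u)\xi}=\ip{T\hat u\xi}{\hat u\xi}=\ip{T(\xi\hat u)}{\xi\hat u}=\ip{T(\xi\pi(u))}{\xi\pi(u)}=\ip{T\xi}\xi.
\]
Replacing $T$ by $\pi(u)T$ gives $\ip{T\pi(u)\xi}\xi=\ip{\pi(u)T\xi}\xi$.
By linearity, continuity and regularity, this holds for every element of $M$ in place of $u$.
Taking that element to be $u_g$ and $T=F\pi(u_g^*)$, we get $\bar\mu(gD_0)=\bar\mu(D_0)$.
\end{proof}

\subsection{Proof for the non-amenable case}\label{sec:nonamenable}
Assume that $Q$ is not $J$-amenable.
Call a positive functional $\phi$ on $\mathbb{B}(L^2(M))$ \emph{admissible} if
\[
\phi(x)\le\tau(x),\quad\phi(\rho(x))\le\tau(x)\quad(0\le x\in M),\qquad\phi(|y-\rho(y)|^2)=0\quad(y\in Q).
\]
For example, the vector state of a unitary of $P$ is admissible.

\begin{lem}\label{lem:tight}
$\phi(1_{\{\nu\ge n\}})\to0$ as $n\to\infty$, uniformly over all admissible $\phi$.
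\end{lem}
\begin{proof}
Otherwise there are admissible $\phi_n$ with $\inf_n\phi_n(1_{\{\nu\ge n\}})>0$.
Put
\[
\zeta_n(h)=\Bigl(\frac1{\max(n,\nu(h))}\sum_{\sigma\in\cP(1,h)}\mu_\sigma\Bigr)^{1/2},
\]
so that $f_n=\min(1,\nu/n)\ge1_{\{\nu\ge n\}}$.
By Lemma \ref{lem:count} (i), $\cP(1,ghb)$ and $g\cP(1,h)$ differ in at most $r=m(\ell(g)+\ell(b))$ elements.
Hence $|f_n(ghb)-f_n(h)|\le r/n$ for all $g,b\in W$.
If $g\in W_J$, we also get $\|\zeta_n(ghb)-g\zeta_n(h)\|^2\le2r/n$.
With (\ref{eq:left}), this gives condition (I) of Lemma \ref{lem:criterion}.
With (\ref{eq:right}), it gives $\|[\rho(y_0),\theta_n(T)]\|\to0$ for $y_0\in M^0$.

Let $y\in Q$ and $T_n=a\theta_n(T)b$.
By admissibility and the Cauchy--Schwarz inequality,
\[
\phi_n([y,T_n])=\phi_n([\rho(y),T_n]),\qquad|\phi_n([\rho(y-y_0),T_n])|\le2\|T_n\|\|y-y_0\|_2.
\]
Approximating $y$ by $y_0\in M^0$ gives condition (II).
So $Q$ is $J$-amenable, a contradiction.
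\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonam}]
Assume $P\not\prec N$, and take unitaries $p_k\in P$ as in (\ref{eq:net}).
By Lemma \ref{lem:tight}, applied to $p_k$ and $p_k^*$, there is $d_0$ such that
\[
\|1_{W\smallsetminus X}p_k\|_2\le\tfrac14\ \text{ for all }k,\quad\text{where }X=\{h\mid\nu(h)\le d_0,\ \nu(h^{-1})\le d_0\}.
\]
Note that $\nu(h^{-1})=|\cP(h,1)|$, and that $1\in D_{-i}\smallsetminus D_i$ for large $i$.
So by (\ref{eq:many}), $X\subset D_{-t}\smallsetminus D_t$ for some $t$.
For a fixed $c\in D_4$, the numbers $|\cP(w^{-t}h,c)|=|\cP(h,w^tc)|$ are bounded on $X$ by Lemma \ref{lem:count} (i).
Hence $w^{-t}X\subset Y_d$ for some $d$.
For every $n\ge1$ we will construct an admissible $\phi$ with $\phi(1_{\{\nu\ge n\}})\ge1/(32d)$.
This contradicts Lemma \ref{lem:tight}.

We work in the ultrapower of $L^2(M)$ along a cofinal ultrafilter on the indices $k$.
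A vector is \emph{bounded} if it is given by a norm-bounded net in $M$.

{\bf Step 1. A projection commuting with both actions:}\
For finite $K\subset W$ containing $1$, put
\[
Z_K=\Bigl\{z\in W\Bigm|\bigl|\textstyle\bigcap_{a,b\in K}\cP(a,zb)\bigr|\ge n\Bigr\}.
\]
Let $F=\inf_K1_{Z_K}$ on the ultrapower, so that $F\le1_{\{\nu\ge n\}}$.
Every left or right translate of $Z_K$ contains some $Z_{K'}$.
So $F$ commutes with $M^0$ and $\rho(M^0)$.
By continuity in $2$-norm, for bounded $\xi,\eta$ and all $x\in M$,
\begin{equation}\label{eq:bimod}
\ip{F(x\xi)}\eta=\ip{F\xi}{x^*\eta},\qquad\ip{F(\xi x)}\eta=\ip{F\xi}{\eta x^*}.
\end{equation}
Suppose that $\xi$ and $\eta$ are given by bounded nets in $P$, so that they commute with $Q$.
By (\ref{eq:bimod}), the normal functional $x\mapsto\ip{F(x\xi)}\eta$ is invariant under conjugation by the unitaries of $Q$.
Averaging over these unitaries gives
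\begin{equation}\label{eq:EP}
\ip{F(x\xi)}\eta=\ip{F(E_P(x)\xi)}\eta\quad(x\in M).
\end{equation}

{\bf Step 2. A lower bound:}\
Put $j=n+3$, $g=w^{2t+j+1}$, $x_k=p_k^*u_gp_k$ and $a_k=u_{w^{-t}}p_k$.
Then $a_kx_k=u_{w^{t+j+1}}p_k$, and $w^{t+j+1}X\subset D_{j+1}$.
Given $K$, put
\[
Y=\{y\in Y_d\mid yK\cap D_1=\emptyset\},\qquad C=D_j^K.
\]
By Proposition \ref{prop:chain} (iv), both $Y_d\smallsetminus Y$ and $D_{j+1}\smallsetminus C$ lie in finitely many cosets $Hh$.
By the choice of $p_k$,
\[
\lim_k\|1_{W\smallsetminus Y}a_k\|_2\le\tfrac14,\qquad\lim_k\|1_C(a_kx_k)\|_2\ge\tfrac34.
\]
Let $y\in Y$, $c\in C$ and $a,b\in K$.
By (\ref{eq:many}), the set $\cP(a,y^{-1}cb)=y^{-1}\cP(ya,cb)$ contains $y^{-1}w^lH$ for $1\le l\le j-2$.
So $Y^{-1}C\subset Z_K$.
Lemma \ref{lem:product} now gives $\lim_k\|1_{Z_K}x_k\|_2\ge1/(2\sqrt d)$.
Since $K$ is arbitrary, $\|F((x_k)_k)\|\ge1/(2\sqrt d)$.

{\bf Step 3. Passing to vectors in $P$:}\
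By Kaplansky's theorem, there is a contraction $y=\sum_ic_iu_i$ with $\|y-u_g\|_2\le1/(4\sqrt d)$.
Here the sum is finite, the $c_i$ are scalars, and the $u_i$ are unitaries normalizing $Q$.
The vector $x'=(p_k^*yp_k)_k$ satisfies $\|Fx'\|^2\ge1/(16d)$.
Moreover $x'=\sum_iu_i\xi_i$, where $\xi_i=(c_iu_i^*p_k^*u_ip_k)_k$ is a bounded net in $P$.

Let $G$ be the positive matrix over $P$ with entries $G_{li}=E_P(u_l^*u_i)$, and put $\eta_l=\sum_i(G^{1/2})_{li}\xi_i=(\eta_{l,k})_k$.
By (\ref{eq:bimod}) and (\ref{eq:EP}),
\[
\sum_l\|F\eta_l\|^2=\|Fx'\|^2\ge\frac1{16d}.
\]
Also $\sum_l\eta_{l,k}^*\eta_{l,k}=E_P(p_k^*y^*yp_k)\le1$.
So the weak limit $z\in P$ of $\sum_l\eta_{l,k}\eta_{l,k}^*$ has center-valued trace at most $1$.
By Dixmier's theorem, there are unitaries $v_1,\dots,v_r\in P$ with $\frac1r\sum_iv_izv_i^*\le2$.
Hence
\[
\phi(T)=\frac1{2r}\sum_{i,l}\ip{Tv_i\eta_l}{v_i\eta_l}
\]
is admissible.
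By (\ref{eq:bimod}), $\|F(v_i\eta_l)\|=\|F\eta_l\|$.
Therefore $\phi(1_{\{\nu\ge n\}})\ge1/(32d)$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} Y.~Antol\'in, A.~Minasyan, A.~Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016).
\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.
\bibitem{BCC} M.~Borst, M.~Caspers, E.~Chen, \emph{Rigid graph products}, arXiv:2408.06171.
\bibitem{BIP} R.~Boutonnet, A.~Ioana, J.~Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
\bibitem{Bri} B.~Brink, \emph{The set of dominance-minimal roots}, J. Algebra 206 (1998).
\bibitem{BH1} B.~Brink, R.~B.~Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993).
\bibitem{BH2} B.~Brink, R.~B.~Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999).
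\bibitem{CR} P.-E.~Caprace, B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. 176 (2009).
\bibitem{CaS} P.-E.~Caprace, M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).
\bibitem{CFI} I.~Chatterji, T.~Fern\'os, A.~Iozzi, \emph{The median class and superrigidity of actions on CAT(0) cube complexes}, J. Topol. 9 (2016).
\bibitem{Chi} I.~Chifan, \emph{Primeness for von Neumann algebras arising from negatively curved groups}, arXiv:2612.21612.
\bibitem{ChS} I.~Chifan, T.~Sinclair, \emph{On the structural theory of II$_1$ factors of negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).
\bibitem{CH} Y.~de Cornulier, P.~de la Harpe, \emph{D\'ecompositions de groupes par produit direct et groupes de Coxeter}, arXiv:math/0507366.
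\bibitem{Deo} V.~V.~Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).
\bibitem{DHI} D.~Drimbe, D.~Hoff, A.~Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. 757 (2019).
\bibitem{Har} P.~de la Harpe, \emph{Groupes de Coxeter infinis non affines}, Expo. Math. 5 (1987).
\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.
\bibitem{IS} A.~Ioana, P.~Spaas, \emph{II$_1$ factors with exotic central sequence algebras}, J. Inst. Math. Jussieu 20 (2021).
\bibitem{Iso} Y.~Isono, \emph{Unique prime factorization for infinite tensor product factors}, arXiv:1712.00925.
\bibitem{IM} Y.~Isono, A.~Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, arXiv:1905.09974.
\bibitem{McD} D.~McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. 21 (1970).
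\bibitem{Miz} N.~Mizuta, \emph{A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes}, J. Funct. Anal. 254 (2008).
\bibitem{NR} G.~A.~Niblo, L.~D.~Reeves, \emph{Coxeter groups act on CAT(0) cube complexes}, J. Group Theory 6 (2003).
\bibitem{Nui} K.~Nuida, \emph{On the direct indecomposability of infinite irreducible Coxeter groups and the Isomorphism Problem of Coxeter groups}, arXiv:math/0501276.
\bibitem{Oya} K.~Oyakawa, \emph{Infinite graph product of groups II: Analytic properties}, arXiv:2412.18313.
\bibitem{OP1} N.~Ozawa, S.~Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004).
\bibitem{OP2} N.~Ozawa, S.~Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).
\bibitem{Par} L.~Paris, \emph{Irreducible Coxeter groups}, arXiv:math/0412214.
\bibitem{Po1} S.~Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006).
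\bibitem{Po2} S.~Popa, \emph{On the classification of inductive limits of II$_1$ factors with spectral gap}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{PV} S.~Popa, S.~Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups}, Acta Math. 212 (2014).
\bibitem{Qi} D.~Qi, \emph{On irreducible, infinite, non-affine Coxeter groups}, arXiv:math/0603670.
\bibitem{Vae} S.~Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\end{thebibliography}
\end{document}
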